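\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\renewcommand{\theenumii}{\roman{enumii}}
\renewcommand{\labelenumii}{\textnormal{(\theenumii)}}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Afix}{A_{\mathrm{fix}}}
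\newcommand{\AG}{A^{G,\alpha}}
\newcommand{\Stab}{\operatorname{Stab}(X_{\beta})^{\wedge}}
\newcommand{\gux}{G\backslash X}

\begin{document}

\title[Spectra of crossed products by strictly proper actions]
{Spectra of crossed products by strictly proper actions:
a short proof of the Echterhoff--Williams theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let a discrete group or a Lie group $G$ act on a continuous-trace
  \cs-algebra $B$, and suppose that the action on the spectrum of $B$
  is proper and, in the Lie case, differentiable.  Echterhoff and
  Williams determined the convergent sequences in the spectrum of the
  crossed product.  We give a short proof of their theorems, based on
  averaging a rank-one projection over a stability group.
\end{abstract}

\maketitle

\section*{Introduction}

When a group $G$ acts properly on a space $X$, the irreducible
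representations of $C_{0}(X)\rtimes G$ come from representations of
the stability groups $G_{x}$, and their limits are governed by
restriction to subgroups.  This was made precise by Echterhoff and
Emerson \cite{EE} for actions with slices, and by Neumann \cite{Neu}
for all proper actions.  Later work includes the multiplicity formulas
of Archbold and an~Huef \cite{AaH} and the theorems of Christensen and
Neshveyev on \'etale groupoids \cite{CN}.  No Mackey obstructions occur
in those settings.  They do occur when $C_{0}(X)$ is replaced by a
continuous-trace algebra $B$ with spectrum $X$, and they occur in the
duals of crystallographic groups (see \cite[\S5]{EW} and \cite{CW}).
One must then compare projective representations whose multipliers
change from point to point.

Echterhoff and Williams \cite{EW} realized the spectrum of
$B\rtimes_{\beta}G$ as the orbit space of a space $\Stab$ of pairs
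$(x,\sigma)$, where $\sigma$ is an irreducible multiplier
representation of $G_{x}$.  Their main results, Theorems~4.1 and~4.2 of
\cite{EW}, describe convergence in $\Stab$.  For discrete $G$ the
answer is that $(x_{n},\sigma_{n})\to(x,\sigma)$ exactly when
$x_{n}\to x$ and $\sigma_{n}$ eventually occurs in the restriction of
$\sigma$ to $G_{x_{n}}$.  For Lie groups one must first conjugate the
stability groups.  Their proof is the only one we know of.  It reduces
to a sequence with constant stability group $L$, stabilizes and
trivializes $B$ along the sequence, and makes the action of $L$
constant by combining the classification of actions up to exterior
equivalence in \cite{EW01} with Moore's results on $H^{2}(L,\T)$.  It
then computes the spectrum of a model algebra.

In this article we replace all of these steps by one observation.  An
operator which intertwines $\sigma$ with the action on the fibre over
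$x$ spans an invariant line.  By averaging over $G_{x}$, we can continue
this line to invariant lines over the points $x_{n}$.  Any nonzero
operator on such a line is an intertwiner up to a phase, and absorbing
the phase makes the multipliers at $x_{n}$ and $x$ agree.  Both
directions of the convergence criterion then follow from Schur's lemma.
The argument allows the stability groups to vary, so it also gives a
criterion for Lie group actions when $X$ is not a manifold
(Remark~\ref{rem-general}).  It also makes explicit a normalization
which is made in the proofs in \cite{EW} and is needed to read the
statements there (Remark~\ref{rem-convention}).

Throughout, groups are second countable and locally compact, and
\cs-algebras are separable.

The devices we use are old.  Cancelling a multiplier by tensoring with
a conjugate representation goes back to Mackey \cite{Mac}.  Extending
equivariant data by averaging is standard in equivariant $K$-theory
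\cite{Seg}, and our Lemma~\ref{lem-extend} is related to the local
triviality results for equivariant projective bundles in \cite{AS,LU}.
Hilbert--Schmidt intertwiners, in an approximate form, are also the
main tool in \cite{CN}.  In \S\ref{sec-fibres} we collect the textbook
facts we need.  In \S\ref{sec-stab} we construct $\Stab$, following
\cite{EE,EW} but including proofs.  The new argument is in
\S\ref{sec-lifts}, and \S\ref{sec-main} contains the two theorems.  As
in \cite{EW}, the Lie case uses the slice theorem and the local
finiteness of orbit types.  We close with an example in
\S\ref{sec-example}.

\section{Strictly Proper Actions and Their Fibres}
\label{sec-fibres}

Let $B$ be a continuous-trace \cs-algebra with spectrum $X$ and fibres
$B(x)=\K(\HH_{x})$.  We fix an action $\beta:G\to\Aut B$ which is
\emph{strictly proper}, meaning that the induced action on $X$ is
proper.  Thus each $G_{x}$ is compact, and $\gux$ is locally compact and
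Hausdorff.  With $\rho$ the right regular representation of $G$, put
\begin{equation*}
  A=B\otimes\K(L^{2}(G)),\qquad \alpha=\beta\otimes\Ad\rho,\qquad
  \E_{x}=\HH_{x}\otimes L^{2}(G).
\end{equation*}
Then $A$ has continuous trace, spectrum $X$ and fibres
$A(x)=\K(\E_{x})$.  We need only the following properties of such an
algebra (see \cite[\S\S3.3 and 4.5]{Dix} and \cite[Appendix~C]{Wil}).
It is closed under pointwise multiplication by $C_{0}(X)$.  For each
element $a$, the function $x\mapsto\|a(x)\|$ lies in $C_{0}(X)$ and has
supremum $\|a\|$.  Finally, \emph{Fell's condition} holds: for each $x$
there is an element $p$ such that $p(y)$ is a rank-one projection for
all $y$ near $x$.

A \emph{lift at $x$} is a Borel map $V:G_{x}\to U(\HH_{x})$ such that
$V(e)=1$ and $\beta_{k}(b)(x)=V(k)b(x)V(k)^{*}$ for $k\in G_{x}$ and
$b\in B$.  Lifts exist, and any two differ by a Borel function
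$f:G_{x}\to\T$.  A lift is an \emph{$\omega$-representation} for some
multiplier $\omega$; that is, $V(k)V(l)=\omega(k,l)V(kl)$.  The class
of $\omega$ is the Mackey obstruction at $x$.  Given a lift $V$, we
always write $U=V\otimes\rho|_{G_{x}}$, and similarly $U_{n}$ for a
lift $V_{n}$.  Then $U$ is an $\omega$-representation on $\E_{x}$, and
\begin{equation}\label{eq-cov}
  U(k)a(x)=\alpha_{k}(a)(x)U(k)\qquad(k\in G_{x},\ a\in A).
\end{equation}

The $\omega$-representations of a compact group $K$ may be viewed as
unitary representations of a compact central extension of $K$
\cite[Appendix~D]{Wil}.  Hence they obey Schur's lemma and are direct
sums of irreducible ones.  An irreducible one, $\sigma$, acts on a
finite-dimensional space $\HH_{\sigma}$, and $\Ad\sigma$ is continuous.
We write $\widehat K_{\omega}$ for the set of equivalence classes of
irreducible $\omega$-representations.  Taking $K=G_{x}$, we obtain
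\begin{equation}\label{eq-blocks}
  \E_{x}=\bigoplus_{\sigma\in\widehat K_{\omega}}
  \M_{\sigma}\otimes\HH_{\sigma},\qquad
  U=\bigoplus_{\sigma}1\otimes\sigma,\qquad
  A(x)^{K}=\bigoplus_{\sigma}\K(\M_{\sigma})\otimes1 .
\end{equation}
No $\M_{\sigma}$ is zero.  Indeed, if $\bar\sigma$ is the conjugate of
$\sigma$, then $V\otimes\bar\sigma$ is an ordinary representation.  As
$\rho|_{K}$ is a multiple of the regular representation,
$U\otimes\bar\sigma$ has a nonzero fixed vector, which is the same
thing as a nonzero intertwiner $\HH_{\sigma}\to\E_{x}$.

Let $P_{\sigma}$ be the projection onto
$\M_{\sigma}\otimes\HH_{\sigma}$.  Its range is the closed span of the
ranges of all intertwiners $\HH_{\sigma}\to\E_{x}$.  Note that the label
$\sigma$ of a block depends on the lift: the block called $\sigma$ with
respect to $V$ is called $f\sigma$ with respect to $fV$.

\section{The Space $\Stab$}
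\label{sec-stab}

We consider two algebras of sections.  The first is
\begin{equation*}
  \Afix=\{\,a\in A: a(x)\in A(x)^{G_{x}}\text{ for every }x\in X\,\}.
\end{equation*}
The second is the generalized fixed point algebra $\AG$.  It consists
of the sections $b(y)=F(y)(y)$, where $F:X\to A$ is continuous,
$F(s\cdot y)=\alpha_{s}(F(y))$, and $\|F(\cdot)\|$ vanishes at infinity
on $\gux$.  Echterhoff and Emerson proved that
$B\rtimes_{\beta}G\cong\AG$ \cite[Theorem~2.14]{EE}; we use this only
in Theorem~\ref{thm-quotient}.  The averaging in the next proof is that
of \cite[Lemma~2.2]{EE}.

\begin{lemma}\label{lem-fibres}
  If $\phi\in C_{c}(X)$ and $b\in\AG$, then $\phi b\in\Afix$.
  Evaluation at $x$ maps both $\Afix$ and $\AG$ onto $A(x)^{G_{x}}$,
  and every irreducible representation of either algebra factors
  through such an evaluation.
\end{lemma}

\begin{proof}
  Let $b$ come from $F$.  Approximating $\phi F\in C_{0}(X)\otimes A$
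  by sums of elementary tensors shows that $\phi b\in A$.  Since
  $G_{y}$ fixes $F(y)$, we have $\phi b\in\Afix$.

  It therefore suffices to prove surjectivity for $\AG$.  Let $c\in A$
  with $c(x)\in A(x)^{G_{x}}$, and let $\varepsilon>0$.  The open set
  $O=\{s:\|\alpha_{s}(c)(x)-c(x)\|<\varepsilon\}$ contains $G_{x}$.  The
  set $\{s^{-1}\cdot x:s\notin O\}$ misses $x$, and is closed by
  properness.  Choose $\psi\ge0$ in $C_{c}(X)$ which vanishes on this
  set and has $\int_{G}\psi(s^{-1}\cdot x)\,ds=1$.  Then
  $F(y)=\int_{G}\psi(s^{-1}\cdot y)\alpha_{s}(c)\,ds$ defines an
  element $b\in\AG$ with $\|b(x)-c(x)\|\le\varepsilon$.  A homomorphism
  of \cs-algebras has closed range, so evaluation is onto.

  Let $\pi$ be an irreducible representation of $\Afix$.  Since
  $C_{0}(X)$ acts nondegenerately by central multipliers, there is a
  point $x$ such that $\pi(\phi a)=\phi(x)\pi(a)$ for all $\phi$ and
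  $a$.  Hence $\|\pi(a)\|\le\inf\{\|\phi a\|:\phi(x)=1\}=\|a(x)\|$.
  The same argument, with $C_{0}(\gux)$ in place of $C_{0}(X)$, applies
  to $\AG$.
\end{proof}

Choose a lift $V_{x}$, with multiplier $\omega_{x}$, at every point
$x$.  For an irreducible $\omega_{x}$-representation $\sigma$, let
$\pi_{x,\sigma}$ be the representation of $\Afix$ obtained by
evaluating at $x$ and taking the block $\K(\M_{\sigma})$ in
\eqref{eq-blocks}.  Thus
\begin{equation*}
  \|\pi_{x,\sigma}(a)\|=\|a(x)P_{\sigma}\|.
\end{equation*}
By Lemma~\ref{lem-fibres}, these representations list the spectrum of
$\Afix$ without repetition.

\begin{definition}[{\cite[Definition~3.4]{EW}}]
  The space $\Stab$ is the set of pairs $(x,\sigma)$, with the topology
  it receives from the spectrum of $\Afix$ through the bijection
  $(x,\sigma)\mapsto\pi_{x,\sigma}$.
\end{definition}

In the spectrum of any \cs-algebra, the sets $\{\pi:\pi(a)\ne0\}$ form
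a base, and the functions $\pi\mapsto\|\pi(a)\|$ are lower
semicontinuous \cite[\S\S3.1 and 3.3]{Dix}.  Multiplying $a$ by
functions of small support, we see that $(x,\sigma)\mapsto x$ is
continuous.  Likewise the spectrum of $\AG$ maps continuously to $\gux$.

Since $\alpha_{s}$ carries $A(x)^{G_{x}}$ onto
$A(s\cdot x)^{G_{s\cdot x}}$, it preserves $\Afix$, and $G$ acts on
$\Stab$ by $s\cdot\pi=\pi\circ\alpha_{s}^{-1}$.  We write
$s\cdot(x,\sigma)=(s\cdot x,s\cdot\sigma)$.  If the unitary $W$
implements the isomorphism $B(x)\to B(s\cdot x)$ induced by
$\beta_{s}$, then $s\cdot\sigma$ is $k\mapsto\sigma(s^{-1}ks)$ with
respect to the lift $k\mapsto WV_{x}(s^{-1}ks)W^{*}$.  The norms of
$(s\cdot\pi)(a)$ and $\pi(a)$ differ by at most
$\|\alpha_{s}^{-1}(a)-a\|$.  So lower semicontinuity shows that
whenever $s_{n}\to e$,
\begin{equation}\label{eq-move}
  (x_{n},\sigma_{n})\to(x,\sigma)\quad\Longleftrightarrow\quad
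  s_{n}\cdot(x_{n},\sigma_{n})\to(x,\sigma).
\end{equation}

Let $\Ind(x,\sigma)$ be the representation of
$\AG\cong B\rtimes_{\beta}G$ defined in the same way as
$\pi_{x,\sigma}$.  The next result explains the interest of $\Stab$; it
plays no part in the proofs of the main theorems.

\begin{thm}[{\cite[Theorem~3.5]{EW}}]\label{thm-quotient}
  The map $\Ind$ is continuous and open, and it identifies the orbit
  space $G\backslash\Stab$ with $(B\rtimes_{\beta}G)^{\wedge}$.
\end{thm}

\begin{proof}
  The sections in $\AG$ are equivariant, so $\Ind$ is constant on
  orbits.  By Lemma~\ref{lem-fibres}, it induces a bijection on the
  orbit space.  It is continuous because $\Ind(x,\sigma)(b)\ne0$ exactly
  when $\pi_{x,\sigma}(\phi b)\ne0$ for some $\phi\in C_{c}(X)$.

  For openness, suppose that $\pi_{x,\sigma}(a)\neq0$, and scale $a$ so
  that this operator has norm~$2$.  Choose $b\in\AG$ with $b(x)=a(x)$,
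  and let $N=\{y:\|b(y)-a(y)\|<1\}$.  The representations
  $\Ind(y,\tau)$ with $y\in G\cdot N$ and $\|\Ind(y,\tau)(b)\|>1$ form
  an open neighborhood of $\Ind(x,\sigma)$.  Each of them can be
  written with $y\in N$, and then $\pi_{y,\tau}(a)\ne0$.
\end{proof}

\section{Lifts Along a Convergent Sequence}
\label{sec-lifts}

In this section we fix a sequence $x_{n}\to x$ such that
$K_{n}:=G_{x_{n}}$ is contained in $K:=G_{x}$ for large $n$, together
with a lift $V$ at $x$ with multiplier $\omega$.  We put $x_{\infty}=x$
and $\E_{n}=\E_{x_{n}}$.  Only large $n$ will matter, and we discard
finitely many terms when convenient.

By Fell's condition we can choose $p\in A$ such that $p(x_{n})$ is the
projection onto the span of a unit vector $\zeta_{n}$ for each
$n\le\infty$.  A \emph{field} is a family $(\xi_{n})_{n\le\infty}$ of
the form $\xi_{n}=a(x_{n})\zeta_{n}$ with $a\in A$.  The fields form a
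left $A$-module, and $\xi_{\infty}$ can be any vector in $\E_{\infty}$.
Let $\eta_{n}=b(x_{n})\zeta_{n}$ be a second field, and write
$\theta_{\xi,\eta}$ for the operator $(\,\cdot\mid\eta)\xi$.  Then
\begin{equation}\label{eq-fields}
  (\xi_{n}\mid\eta_{n})\to(\xi_{\infty}\mid\eta_{\infty})
  \qquad\text{and}\qquad
  \theta_{\xi_{n},\eta_{n}}=(apb^{*})(x_{n}).
\end{equation}
The first assertion follows by polarization from
$\|\xi_{n}\|=\|(ap)(x_{n})\|$.

If $\HH$ is a finite-dimensional Hilbert space, then a family of linear
maps $T_{n}:\HH\to\E_{n}$ is an \emph{operator field} if $(T_{n}v)$ is a
field for every $v\in\HH$.  Again $T_{\infty}$ can be prescribed.  By
\eqref{eq-fields}, for each operator field there is $c\in A$ such that
\begin{equation}\label{eq-opfields}
  T_{n}^{*}T_{n}\to T_{\infty}^{*}T_{\infty}
  \qquad\text{and}\qquad T_{n}T_{n}^{*}=c(x_{n})\quad(n\le\infty).
\end{equation}
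In particular, if $T_{\infty}$ is injective, then so is $T_{n}$ for
large $n$.

\begin{definition}\label{def-adapted}
  A sequence of lifts $V_{n}$ at $x_{n}$ is \emph{adapted} to $V$ if
  \begin{enumerate}
  \item $V_{n}$ has multiplier $\omega|_{K_{n}}$ for large $n$, and
  \item for all fields $\xi$ and $\eta$,
    \begin{equation*}
      \sup_{k\in K_{n}}\bigl|(U_{n}(k)\xi_{n}\mid\eta_{n})
      -(U(k)\xi_{\infty}\mid\eta_{\infty})\bigr|\to0 .
    \end{equation*}
  \end{enumerate}
\end{definition}

This does not depend on $p$ and $\zeta$.  Given another choice
$p',\zeta'$, take a field $\xi$ with $\xi_{\infty}=\zeta'_{\infty}$.
Then $p'(x_{n})\xi_{n}=\lambda_{n}\zeta'_{n}$ with
$|\lambda_{n}|\to\lambda_{\infty}=1$.  Multiplication by $\lambda_{n}$
turns the new fields into old ones, and changes the coefficients in~(b)
only by the factor $|\lambda_{n}|^{2}$.

\begin{lemma}\label{lem-unique}
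  Any two sequences of lifts adapted to $V$ agree for large $n$.
\end{lemma}

\begin{proof}
  Write the two sequences as $V_{n}$ and $\chi_{n}V_{n}$.  By~(a),
  $\chi_{n}:K_{n}\to\T$ is a homomorphism for large $n$.  Fix a field
  $\xi$ with $\|\xi_{\infty}\|=1$, and choose $c\in A$ with
  $c(x)=\theta_{\xi_{\infty},\xi_{\infty}}$.  For a field $\eta$, put
  $g_{\eta}(k)=|(U(k)\xi_{\infty}\mid\eta_{\infty})|$.  Applying~(b) to
  both sequences gives
  \begin{equation*}
    \sup_{k\in K_{n}}|\chi_{n}(k)-1|\,g_{\eta}(k)\to0 .
  \end{equation*}
  Each $g_{\eta}$ is continuous, since
  $g_{\eta}(k)^{2}=(\alpha_{k}(c)(x)\eta_{\infty}\mid\eta_{\infty})$.
  The open sets $\{g_{\eta}>1/2\}$ cover $K$, so finitely many of them
  do.  Therefore $\sup_{K_{n}}|\chi_{n}-1|\to0$.  As $\T$ has no small
  subgroups, $\chi_{n}=1$ for large $n$.
\end{proof}

The following lemma is the main step.  It produces the adapted lifts
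and the intertwiners at the same time.

\begin{lemma}\label{lem-extend}
  There is a sequence of lifts $V_{n}$ adapted to $V$.  For any such
  sequence, any $\sigma\in\widehat K_{\omega}$ and any nonzero
  $T:\HH_{\sigma}\to\E_{\infty}$ intertwining $\sigma$ and $U$, there is
  an operator field $(T_{n})$ with $T_{\infty}=T$ such that, for large
  $n$,
  \begin{equation}\label{eq-inter}
    U_{n}(k)T_{n}=T_{n}\sigma(k)\qquad(k\in K_{n}).
  \end{equation}
\end{lemma}

\begin{proof}
  Pairs $(\sigma,T)$ exist by \eqref{eq-blocks}.  In view of
  Lemma~\ref{lem-unique}, it is enough to start from such a pair and
  construct an operator field and \emph{one} adapted sequence
  satisfying \eqref{eq-inter}.  Begin with arbitrary lifts $V_{n}$.

  Let $K$ act on $A'=A\otimes\K(\overline{\HH_{\sigma}})$ by
  $\gamma=\alpha\otimes\Ad\bar\sigma$.  The fibre $A'(x_{n})$ is the
  algebra of compact operators on the Hilbert space
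  $\E_{n}\otimes\overline{\HH_{\sigma}}=\Hom(\HH_{\sigma},\E_{n})$,
  which carries the Hilbert--Schmidt norm.  For $k\in K_{n}$, the
  automorphism $\gamma_{k}$ is implemented on this fibre by the unitary
  \begin{equation}\label{eq-unitary}
    R\mapsto U_{n}(k)R\,\sigma(k)^{*}.
  \end{equation}
  The same holds over $x$, with $U$ and $K$, and there $T$ is a fixed
  vector.  We may assume that it is a unit vector.

  Take any operator field $(S_{n})$ with $S_{\infty}=T$.  In an
  orthonormal basis of $\HH_{\sigma}$, the algebra $A'$ is a matrix
  algebra over $A$, and operator fields are columns of fields.  Thus
  $A'$ acts on operator fields, and \eqref{eq-fields} gives a
  self-adjoint $c\in A'$ with $c(x_{n})=\theta_{S_{n},S_{n}}$ for
  $n\le\infty$.  Using normalized Haar measure, put
  \begin{equation*}
    m=\int_{K}\gamma_{k}(c)\,dk .
  \end{equation*}
  Since $c(x)=\theta_{T,T}$ is fixed by $K$, we have $m(x)=c(x)$, and so
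  $\|m(x_{n})-c(x_{n})\|\to0$.  Also $\|S_{n}\|\to1$.  Hence, for large
  $n$, the self-adjoint compact operator $m(x_{n})$ is within $1/4$ of a
  rank-one projection.  By the min-max principle, it has one simple
  eigenvalue in $[3/4,\infty)$, and the rest of its spectrum lies in
  $(-\infty,1/4]$.  Let $h$ be a continuous real function equal to $1$ on
  the first interval and to $0$ on the second.  Then $q=h(m)$ is fixed
  by $\gamma$, $q(x)=\theta_{T,T}$, and $q(x_{n})$ is a rank-one
  projection for large $n$.

  Now $T_{n}=q(x_{n})S_{n}$ is an operator field with $T_{\infty}=T$.
  For large $n$ we have $T_{n}\ne0$, so $T_{n}$ spans the range of
  $q(x_{n})$.  As $q$ is fixed by $\gamma$, the unitaries
  \eqref{eq-unitary} preserve this line.  That is,
  \begin{equation*}
    f_{n}(k)\,U_{n}(k)T_{n}\sigma(k)^{*}=T_{n}\qquad(k\in K_{n})
  \end{equation*}
  for a function $f_{n}:K_{n}\to\T$, which is Borel because $U_{n}$ and
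  $\sigma$ are.  After replacing $V_{n}$ by $f_{n}V_{n}$, we have
  \eqref{eq-inter}.

  It remains to see that these lifts are adapted.  By \eqref{eq-inter},
  \begin{equation*}
    U_{n}(k)U_{n}(l)T_{n}=T_{n}\sigma(k)\sigma(l)
    =\omega(k,l)U_{n}(kl)T_{n},
  \end{equation*}
  which proves~(a).  For~(b), let $\xi$ and $\eta$ be fields, and choose
  $v\in\HH_{\sigma}$ and $a\in A$ with $a(x)Tv=\xi_{\infty}$.  Then
  $\|\xi_{n}-a(x_{n})T_{n}v\|\to0$ by \eqref{eq-fields}, so we may assume
  that $\xi_{n}=a(x_{n})T_{n}v$.  Define bilinear forms on
  $A\times\HH_{\sigma}$ by
  $\Lambda_{n}(b,w)=(b(x_{n})T_{n}w\mid\eta_{n})$.  By \eqref{eq-cov} and
  \eqref{eq-inter},
  \begin{equation*}
    (U_{n}(k)\xi_{n}\mid\eta_{n})-(U(k)\xi_{\infty}\mid\eta_{\infty})
    =(\Lambda_{n}-\Lambda_{\infty})\bigl(\alpha_{k}(a),\sigma(k)v\bigr).
  \end{equation*}
  The $\Lambda_{n}$ are uniformly bounded and converge pointwise to
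  $\Lambda_{\infty}$ by \eqref{eq-fields}.  They therefore converge
  uniformly on the compact set
  $\{\alpha_{k}(a):k\in K\}\times\{w:\|w\|=\|v\|\}$.  This proves~(b).
\end{proof}

\section{Convergence for Countable Groups and Lie Groups}
\label{sec-main}

We first say how representations with different multipliers are to be
compared.  Suppose that $(x_{n},\sigma_{n})$ and $(x,\sigma)$ lie in
$\Stab$, that $x_{n}\to x$, and that $G_{x_{n}}\subseteq G_{x}$ for
large $n$.  Choose Borel functions $f_{n}$ such that the lifts
$f_{n}V_{x_{n}}$ are adapted to $V_{x}$.  We write
\begin{equation*}
  \sigma_{n}\le\sigma|_{G_{x_{n}}}
\end{equation*}
if $f_{n}\sigma_{n}$ is unitarily equivalent to a subrepresentation of
$\sigma|_{G_{x_{n}}}$.  The $f_{n}$ exist by Lemma~\ref{lem-extend}; in
particular, $[\omega_{x_{n}}]=[\omega_{x}|_{G_{x_{n}}}]$ for large $n$.
By Lemma~\ref{lem-unique}, two choices of the $f_{n}$ agree for large
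$n$.  If $B=C_{0}(X)$ and all the lifts are trivial, we can take
$f_{n}=1$.

We can now state the two theorems.

\begin{thm}[{\cite[Theorem~4.1]{EW}}]\label{thm-discrete}
  Let $G$ be a countable discrete group, acting strictly properly on a
  separable continuous-trace \cs-algebra $B$ with spectrum $X$.  A
  sequence $(x_{n},\sigma_{n})$ in $\Stab$ converges to $(x,\sigma)$ if
  and only if
  \begin{enumerate}
  \item $x_{n}\to x$, and
  \item $G_{x_{n}}\subseteq G_{x}$ and
    $\sigma_{n}\le\sigma|_{G_{x_{n}}}$ for all large $n$.
  \end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~4.2]{EW}}]\label{thm-lie}
  Let $G$ be a Lie group, acting strictly properly on a separable
  continuous-trace \cs-algebra $B$.  Assume that the spectrum $X$ is a
  manifold on which $G$ acts by diffeomorphisms.  A sequence
  $(x_{n},\sigma_{n})$ in $\Stab$ converges to $(x,\sigma)$ if and only
  if
  \begin{enumerate}
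  \item $x_{n}\to x$, and
  \item from every subsequence one can extract a further subsequence
    $(y_{l},\tau_{l})$ for which there are elements $s_{l}\to e$ of $G$
    and a closed subgroup $L$ of $G_{x}$ satisfying, for all $l$,
    \begin{enumerate}
    \item $G_{s_{l}\cdot y_{l}}=s_{l}G_{y_{l}}s_{l}^{-1}=L$, and
    \item $s_{l}\cdot\tau_{l}\le\sigma|_{L}$.
    \end{enumerate}
  \end{enumerate}
\end{thm}

In (b)(ii) the comparison is made along the sequence
$s_{l}\cdot y_{l}\to x$.  Since initial terms can be deleted, it makes no
difference whether we ask for (i) and (ii) for all $l$ or for large $l$.

\begin{remark}\label{rem-convention}
  The definition of $\le$ in \cite[\S4]{EW} also multiplies $\sigma_{n}$
  by a function $f_{n}$ which makes the multipliers agree, but it does
  not say which one.  That condition determines $f_{n}$ only up to a
  character, and the theorems fail for the wrong choice (see
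  \S\ref{sec-example}).  Our choice is the one made in the proof of
  \cite[Lemma~4.5]{EW}.  There $G_{x_{n}}=L$, the algebra is trivialized
  along the sequence, and the lifts are $k\mapsto u(k,n)V(k)$.  Here $u$
  is strongly continuous on $L\times(\N\cup\{\infty\})$, each
  $u(\cdot,n)$ is a unitary $\Ad V$-cocycle, and $u(\cdot,\infty)=1$.
  The cocycle identity gives part~(a) of Definition~\ref{def-adapted}.
  If we take $\zeta_{n}$ constant, then fields are convergent sequences,
  and (b) holds because $(u(k,n)^{*}\otimes1)\eta_{n}\to\eta_{\infty}$
  uniformly in $k$.
\end{remark}

Both theorems come from the following criterion, in which $G$ is
arbitrary.

\begin{prop}\label{prop-criterion}
  Suppose that $x_{n}\to x$ and that $G_{x_{n}}\subseteq G_{x}$ for large
  $n$.  Then $(x_{n},\sigma_{n})\to(x,\sigma)$ if and only if
  $\sigma_{n}\le\sigma|_{G_{x_{n}}}$ for large $n$.
\end{prop}

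\begin{proof}
  Replacing $(V_{x_{n}},\sigma_{n})$ by
  $(f_{n}V_{x_{n}},f_{n}\sigma_{n})$ does not change the corresponding
  representation of $\Afix$.  So we may label the blocks over $x_{n}$ by
  means of lifts $V_{n}$ adapted to $V=V_{x}$.  Write $P_{n}$ for the
  projection $P_{\sigma_{n}}$ on $\E_{n}$.

  Suppose that $\sigma_{n}\le\sigma|_{K_{n}}$ for large $n$, and let
  $a\in\Afix$ with $a(x)P_{\sigma}\ne0$.  We must show that
  $a(x_{n})P_{n}\ne0$ for large $n$.  Choose an intertwiner
  $T:\HH_{\sigma}\to\E_{x}$ with $a(x)T\ne0$, and extend it as in
  Lemma~\ref{lem-extend}.  Since $a(x)T$ is again an intertwiner and
  $\sigma$ is irreducible, $a(x)T$ is injective.  Hence $a(x_{n})T_{n}$
  is injective for large $n$.  But $\HH_{\sigma}$ contains a copy of
  $\sigma_{n}$, and $T_{n}$ maps this copy into the range of $P_{n}$ by
  \eqref{eq-inter}.  Thus $a(x_{n})P_{n}\ne0$.

  Conversely, suppose that $(x_{n},\sigma_{n})\to(x,\sigma)$.  Choose an
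  isometric intertwiner $T:\HH_{\sigma}\to\E_{x}$, and extend it as in
  Lemma~\ref{lem-extend}.  By Lemma~\ref{lem-fibres} there is
  $a\in\Afix$ with $a(x)=TT^{*}$.  Then \eqref{eq-opfields} and lower
  semicontinuity give
  \begin{equation*}
    \|a(x_{n})-T_{n}T_{n}^{*}\|\to0\qquad\text{and}\qquad
    \liminf_{n}\|a(x_{n})P_{n}\|\ge\|a(x)P_{\sigma}\|=1 .
  \end{equation*}
  So $T_{n}^{*}P_{n}\neq0$ for large $n$.  Its adjoint $P_{n}T_{n}$ is a
  nonzero intertwiner from $\sigma|_{K_{n}}$ to a multiple of
  $\sigma_{n}$, and therefore $\sigma_{n}\le\sigma|_{K_{n}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-discrete}]
  Convergence in $\Stab$ implies (a).  By
  Proposition~\ref{prop-criterion}, we need only check that (a) forces
  $G_{x_{n}}\subseteq G_{x}$ for large $n$.  By properness,
  $\bigcup_{n}G_{x_{n}}$ is relatively compact, hence finite.  An
  element of this union which does not fix $x$ can fix $x_{n}$ for only
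  finitely many $n$.
\end{proof}

For Lie groups we use two classical theorems about transformation
groups.
\begin{itemize}
\item[(S)] If a Lie group $G$ acts properly on a locally compact
  Hausdorff space, then each point $x$ has an invariant open
  neighborhood $N$ with a continuous equivariant map
  $\varphi:N\to G/G_{x}$ such that $\varphi(x)=eG_{x}$.  This is
  Palais's slice theorem \cite[\S2.3]{Pal}.
\item[(O)] If a compact Lie group $K$ acts continuously on a manifold,
  then each point has a neighborhood on which the stability groups fall
  into finitely many $K$-conjugacy classes.  See
  \cite[Chapters~VI and~VII]{Bor}, or \cite[IV.1.2]{Bre} and the remark
  which follows it.
\end{itemize}
From (S) we need only the following consequence:
\begin{equation}\label{eq-subconj}
  \text{if $y_{l}\to x$, then there are $t_{l}\to e$ with
    $G_{t_{l}\cdot y_{l}}\subseteq G_{x}$ for large $l$.}
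\end{equation}
Indeed, since $G\to G/G_{x}$ is open, we can write
$\varphi(y_{l})=t_{l}^{-1}G_{x}$ with $t_{l}\to e$.  Then any element
fixing $t_{l}\cdot y_{l}$ fixes $\varphi(t_{l}\cdot y_{l})=eG_{x}$.

\begin{proof}[Proof of Theorem~\ref{thm-lie}]
  Suppose that $(x_{n},\sigma_{n})\to(x,\sigma)$.  Then (a) holds.  Let
  $(y_{l},\tau_{l})$ be any subsequence, choose $t_{l}$ as in
  \eqref{eq-subconj}, and put $K=G_{x}$.  The points $t_{l}\cdot y_{l}$
  tend to $x$, and for large $l$ their stability groups in $G$ and in $K$
  coincide.  By (O), after passing to a subsequence, there are
  $k_{l}\in K$ such that $k_{l}G_{t_{l}\cdot y_{l}}k_{l}^{-1}$ is a fixed
  closed subgroup $L_{0}$ of $K$.  We may also assume that $k_{l}\to k$.
  Then $s_{l}=k^{-1}k_{l}t_{l}$ tends to $e$, and (i) holds with
  $L=k^{-1}L_{0}k$.  By \eqref{eq-move} we have
  $s_{l}\cdot(y_{l},\tau_{l})\to(x,\sigma)$, so
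  Proposition~\ref{prop-criterion} gives (ii) for large $l$.

  Conversely, assume (a) and (b).  For a subsequence as in (b),
  Proposition~\ref{prop-criterion} shows that
  $s_{l}\cdot(y_{l},\tau_{l})\to(x,\sigma)$, and then
  $(y_{l},\tau_{l})\to(x,\sigma)$ by \eqref{eq-move}.  Thus no
  subsequence of $(x_{n},\sigma_{n})$ can stay outside a neighborhood of
  $(x,\sigma)$, and the whole sequence converges.
\end{proof}

\begin{remark}\label{rem-general}
  We used (O) only to obtain the constant subgroup $L$ in the statement
  of Theorem~\ref{thm-lie}.  Consider any strictly proper action of a
  Lie group, with no assumption that $X$ is a manifold.  Given
  $x_{n}\to x$, choose any $t_{n}\to e$ as in \eqref{eq-subconj}.  Then
  \eqref{eq-move} and Proposition~\ref{prop-criterion} show that
  $(x_{n},\sigma_{n})\to(x,\sigma)$ if and only if
  $t_{n}\cdot\sigma_{n}\le\sigma|_{G_{t_{n}\cdot x_{n}}}$ for large $n$.
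  The same is true for every locally compact $G$ whose action satisfies
  the conclusion of (S).  For $B=C_{0}(X)$, compare
  \cite[Theorem~4.6]{EE}.
\end{remark}

\section{An Example}
\label{sec-example}

We end by computing the adapted lifts in a case where they affect the
answer.  Let $G=\{e,g\}$ have order two, let $B=C(\T,M_{2}(\C))$, and let
$\beta_{g}=\Ad w$, where
\begin{equation*}
  w(z)=\begin{pmatrix}0&z\\1&0\end{pmatrix}.
\end{equation*}
This is an action because $w(z)^{2}=z1$, and it is trivial on $X=\T$.
The lift $V_{z}(g)=w(z)$ has $\omega_{z}(g,g)=z$, so an irreducible
$\omega_{z}$-representation is given by a square root $\lambda$ of $z$.
As a set,
\begin{equation*}
  \Stab=\{\,(z,\lambda)\in\T^{2}:\lambda^{2}=z\,\}.
\end{equation*}

Let $z_{n}\to z$.  The multipliers of $f_{n}V_{z_{n}}$ and $V_{z}$ agree
exactly when $r_{n}=f_{n}(g)$ is one of the two square roots of
$z/z_{n}$.  The adapted lifts are obtained by taking $r_{n}\to1$.
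Theorem~\ref{thm-discrete} says that $(z_{n},\lambda_{n})\to(z,\lambda)$
if and only if $r_{n}\lambda_{n}=\lambda$ for large $n$.  Since
$r_{n}\lambda_{n}=\pm\lambda$ in any case, this means that
$\lambda_{n}\to\lambda$.  The other square root would give the condition
$\lambda_{n}\to-\lambda$, which is wrong even for constant sequences.

Here $G$ acts trivially on $\Afix$.  So by Theorem~\ref{thm-quotient},
the spectrum of $B\rtimes_{\beta}G$ is a single circle which covers $X$
twice.  The trivial action on $B$ has the same stability groups and the
same (trivial) Mackey obstructions, but the spectrum of its crossed
product consists of two circles.

\end{document}
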